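# Equilibria of Boolean observation games: a small-support theorem and a complete complexity classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-player win–lose game with at most $m$ actions per player has a pessimist equilibrium with supports of size $(\log m)^{n+o(1)}$, and that the exponent cannot be lowered below $n-1$. It follows that every knowing-whether observation game has a pessimist equilibrium once each player owns logarithmically many variables, whatever the goals are. Logarithmically many are necessary, already for three players. We also determine the exact complexity of equilibrium existence and verification for pessimists, optimists and realists, for every number of players.

## 1. Introduction

### 1.1 The model

In a *Boolean observation game* of van Ditmarsch and Simon [1], a set $P$ of variables is partitioned among $n\ge2$ players, with $k_i=|P_i|\ge1$.

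- A *type* of player $i$ is a valuation of $P_i$.
- An *action* specifies, for each $j\ne i$, which variables of $P_i$ are revealed to $j$.
- A *strategy* maps types to actions. (In [1], actions and strategies are called strategies and uniform strategies.)
- A player wins if his *goal*, an epistemic formula, is true. With the actions held fixed, $K_j\alpha$ means that $\alpha$ holds at all valuations that agree with the actual one on $P_j$ and on the variables revealed to $j$.

In a *Kw game*, every goal is a Boolean combination of formulas $Kw_jp:=K_jp\vee K_j\neg p$.

Given the opponents' strategies, an action gives a type one outcome in $\{0,1\}$ for each combination of opposing types. A *pessimist* values the action by the minimum of these outcomes, an *optimist* by their maximum, and a *realist* by their sum. A strategy profile is an equilibrium if no type can increase its value. It is a *maximal* (ex post) equilibrium if no player can improve at any single valuation. A maximal equilibrium is an equilibrium in all three other senses.

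### 1.2 What was known

The central questions of [1] are when equilibria exist and how hard existence is to decide. That paper obtains the following results.

- Equilibria exist under syntactic restrictions on the polarities in the goals.
- Two-player Kw games have pessimist equilibria, but an eight-player Kw game need not. The cases of three to seven players are left open. No counterexample is given for optimists.
- For maximal equilibria, existence is NEXP-complete (with three players) and verification is PSPACE-complete. For Kw games these problems are $\Sigma_2^p$-complete and coNP-complete.
- For pessimists and optimists, existence is in NEXP and verification is in PSPACE. Lower bounds are left open. No existence or complexity theorem is given for realists.

I know of no later work that settles these questions, although I could not search the literature.

Related work covers mixed equilibria of Boolean games [2], pure equilibria of general Bayesian games [3], and extreme risk attitudes in stochastic games [4]. Logarithmic supports suffice for *approximate* Nash equilibria [5, 6], and support lower bounds for approximate well-supported equilibria appear in [7]. The sampling theorems do not apply to pessimists, for whom an arbitrarily rare loss is as bad as a certain one.

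### 1.3 New results

A *win–lose game* consists of finite action sets $S_1,\dots,S_n$ and losing sets $L_i\subseteq\prod_jS_j$. A *box* is a product $A=\prod_iA_i$ with $\emptyset\ne A_i\subseteq S_i$. Its *width* is $\max_i|A_i|$.

Player $i$ *wins on* $A$ if $A\cap L_i=\emptyset$. He is *blocked* if each action in $S_i$ loses against some member of $A_{-i}$. The box is *stable* if every player wins on it or is blocked. This is the pessimist equilibrium condition.

Let $\omega_n(m)$ be the least $t$ such that every $n$-player win–lose game with all $|S_i|\le m$ has a stable box of width at most $t$. Logarithms are to base 2.

**Theorem 1 (small supports).** For every fixed $n\ge2$,
$$(\log m)^{n-1-o(1)}\le\omega_n(m)\le(\log m)^{n+o(1)}.$$

**Theorem 2 (existence).** Fix $n\ge2$ and $\varepsilon>0$, and consider $n$-player Kw games.

**(a)** If $|P|$ is sufficiently large and all $k_i\ge(n+\varepsilon)\log|P|$, a pessimist equilibrium exists. Its strategies can be chosen to depend on at most $(n+\varepsilon)\log|P|$ variables each, so it has a polynomial-size description.

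**(b)** If $n\ge3$, there are arbitrarily large games with all $k_i\ge\log|P|-1$ and no pessimist equilibrium.

**(c)** There are arbitrarily large games with $k_1=\dots=k_n$ in which every pessimist equilibrium contains a strategy depending on at least $(n-1-\varepsilon)\log|P|$ variables.

**Theorem 3 (classification).** For every fixed $n$ in the indicated range, each problem below is complete for the class shown. "Always" means that an equilibrium always exists. The upper bounds also hold when $n$ is part of the input.

| Problem | Goals | $n$ | Pessimist | Optimist | Realist |
|---|---|---|---|---|---|
| Existence | Kw | $2$ | always [1] | always | NEXP |
| Existence | Kw | $\ge3$ | NEXP | NEXP | NEXP |
| Existence | arbitrary | $\ge2$ | NEXP | NEXP | NEXP |
| Verification | Kw | $\ge2$ | $\Pi_2^p$ | $\Pi_2^p$ | $\mathrm{coNP}^{\mathrm{PP}}$ |
| Verification | arbitrary | $\ge2$ | PSPACE | PSPACE | PSPACE |

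Existence of a maximal equilibrium is NEXP-complete already for two players.

The NEXP-hardness results for optimists and realists hold for Kw games with $k_1=\dots=k_n$. By Theorem 2(a), all sufficiently large games of that kind have a pessimist equilibrium.

## 2. Kw games as win–lose games

For $p\in P_i$ and $j\ne i$, the formula $Kw_jp$ holds exactly when $i$ reveals $p$ to $j$. Thus an action of $i$ is a string of $(n-1)k_i$ bits, and a Kw goal is an arbitrary propositional formula in the action bits. A Kw game therefore defines a win–lose game.

**Lemma 4.** Given a strategy profile in a Kw game, let $A_i$ be the image of $i$'s strategy. Let $\mu_i$ be the distribution of his action when his type is uniformly random. The profile is:

1. a pessimist equilibrium iff $A$ is stable;
2. an optimist equilibrium iff, for each $i$, either no action wins against any member of $A_{-i}$, or every action in $A_i$ wins against some member of $A_{-i}$;
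3. a realist equilibrium iff $\mu$ is a mixed Nash equilibrium.

The possible images are the nonempty sets of size at most $2^{k_i}$. The possible distributions are those whose probabilities are multiples of $2^{-k_i}$.

*Proof.* The opponents' types vary independently. Each type of $i$ therefore faces exactly the profiles in $A_{-i}$, with frequencies $\prod_{j\ne i}\mu_j$, and it may deviate to any action. The three claims now restate the definitions. The last assertion holds because $i$ has $2^{k_i}$ types. ∎

The support of a mixed Nash equilibrium satisfies conditions 1 and 2. Indeed, if some action has payoff 1, or positive payoff, then so does every action in the support. For $n=2$ we have $|S_i|=2^{k_i}$, so Nash's theorem gives both "always" entries of Theorem 3.

In constructing Kw games, we encode actions as bit strings and ignore spare bits. By Lemma 4, giving an action several encodings does not affect existence of equilibria.

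## 3. The upper bound in Theorem 1

We construct a stable box by sampling from a mixed profile and pruning the sample. The box must avoid the losing sets of some players and refute every action of the others. A fixed-point argument will supply a mixed profile and a sample size at which these demands are compatible.

Throughout this section,
$$Q=n2^{n+2},\qquad\eta=Q^{-n-1}.$$

### 3.1 Patterns and covers

Regard the $S_i$ as disjoint, with union $U$. A *pattern* is a subset of $U$ with at most one element from each $S_i$. Full and partial action profiles are patterns. For a family $F$ of patterns, a set is *$F$-free* if it contains no member of $F$.

Given a mixed profile $\sigma$, put $\sigma(I)=\prod_{x\in I}\sigma(x)$. For a nonnegative function $w$ on patterns, put
$$\widehat w(J)=\sum_{I\subseteq J}w(I),\qquad \|w\|_\lambda=\sum_Iw(I)\lambda^{|I|}\sigma(I).$$
The function $w$ *covers* a family $E$ if $\widehat w\ge1$ on $E$. Let $\tau_\lambda(E)$ be the minimum of $\|w\|_\lambda$ over covers of $E$. If $w$ covers a set $E$ of full profiles, then
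$$\Pr_\sigma(E)\le\mathbb E_\sigma\widehat w=\|w\|_1.\tag{1}$$

For a positive integer $\lambda$, a *$\lambda$-sample* is a random subset of $U\times[\lambda]$ containing each $(x,r)$ independently with probability $\sigma(x)$. A *copy* of a pattern $I$ is a set that projects bijectively onto $I$.

Fractional covers and their duals come from the theory of expectation thresholds [8]. The next lemma is the standard second-moment estimate in that theory.

**Lemma 5.** A $\lambda$-sample contains a copy of a member of $E$ with probability at least $2^{-n}\tau_\lambda(E)$.

*Proof.* Write $p(I)=\lambda^{|I|}\sigma(I)$, and assume $\tau=\tau_\lambda(E)>0$. Linear programming duality gives weights $\nu\ge0$ on $E$, of total mass $\tau$, with
$$\sum_{J\supseteq I}\nu(J)\le p(I)\quad\text{for every pattern }I.$$
Discard the members of weight zero. The remaining members have $p(J)>0$.

Let $N_J$ count the copies of $J$ in the sample, and put $Z=\sum_J\nu(J)N_J/p(J)$. Then $\mathbb EZ=\tau$. Also $N_J=\prod_{x\in J}N_x$, where the $N_x$ are independent binomial variables with $\mathbb EN_x^2\le p(x)^2+p(x)$. Hence
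$$\frac{\mathbb E[N_JN_{J'}]}{p(J)p(J')}\le\prod_{x\in J\cap J'}\Bigl(1+\frac1{p(x)}\Bigr)=\sum_{I\subseteq J\cap J'}\frac1{p(I)}.$$
It follows that
$$\mathbb EZ^2\le\sum_J\nu(J)\sum_{I\subseteq J}\frac1{p(I)}\sum_{J'\supseteq I}\nu(J')\le2^n\tau .$$
Therefore $\Pr(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge2^{-n}\tau$. ∎

### 3.2 Hitting many families while avoiding one

Call a family $F$ of nonempty patterns *$\Lambda$-sparse* if, for every nonempty pattern $I$ with $\sigma(I)>0$,
$$\sum_{J\in F,\ J\supsetneq I}\Lambda^{|J\setminus I|}\sigma(J\setminus I)\le n2^n.$$

**Lemma 6.** Fix $0<\varepsilon\le1$. Let $m$ be sufficiently large in terms of $n$ and $\varepsilon$. Put $b=\lceil(\log m)^{1+\varepsilon}\rceil$, and let $\lambda\le b^{n-1}$ be a positive integer.

Let $F$ be $b\lambda$-sparse. Let $\mathcal E$ consist of at most $nm+1$ families of nonempty $F$-free patterns, each with $\tau_\lambda(E)\ge\eta$. Then some $F$-free set $Y\subseteq U$, of size at most $b\lambda$, contains a member of every $E\in\mathcal E$.

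*Proof.* All implied constants depend only on $n$ and $\varepsilon$. Put $R=\lceil(\log m)^{1+\varepsilon/2}\rceil$ and take an $R\lambda$-sample $X$. Call the copies in $X$ of members of $F$ *edges*. With probability tending to 1, the following three statements hold.

**(i)** $|X|\le b\lambda$.

This follows from Markov's inequality, since $\mathbb E|X|=nR\lambda$ and $R/b\to0$.

**(ii)** For every $E\in\mathcal E$, the set $X$ contains $\Omega(R)$ disjoint copies of members of $E$.

Indeed, $X$ consists of $R$ independent $\lambda$-samples. By Lemma 5, each contains such a copy with probability at least $2^{-n}\eta$. Chernoff's inequality bounds the failure probability for one $E$ by $e^{-\Omega(R)}$. A union bound applies because $R/\log m\to\infty$.

**(iii)** Every vertex of $X$ lies in $O(1)$ edges.

Recall that a *sunflower* is a family of distinct sets whose pairwise intersections all equal one set, its kernel. Put $u=\lceil5n^2/\varepsilon\rceil$, and count sunflowers of $u$ equal-sized edges with nonempty kernel. The kernel and the $u$ nonempty remainders are disjoint, so they appear independently. By sparsity, the expected count is at most
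$$\sum_{I\ne\emptyset}(R\lambda)^{|I|}\sigma(I)\Bigl(\sum_{J\in F,\,J\supsetneq I}(R\lambda)^{|J\setminus I|}\sigma(J\setminus I)\Bigr)^u\le(1+R\lambda)^n\Bigl(\frac{n2^nR}{b}\Bigr)^u.$$
This is $O\bigl((\log m)^{2n^2-u\varepsilon/2}\bigr)=o(1)$.

The Erdős–Rado lemma [9] says that any family of more than $k!(u-1)^k$ sets of size $k$ contains a sunflower of $u$ sets. Applying it to the edges of each size through a given vertex proves (iii).

Fix an $X$ satisfying (i)–(iii). Join two vertices when they lie in a common edge. This graph has bounded degree. For each $E$, we can therefore greedily select $\Omega(R)$ of the copies in (ii) whose closed neighbourhoods are pairwise disjoint.

Mark each vertex independently with probability $1/2$. Let $Y'$ consist of the marked vertices that lie in no fully marked edge. Call a selected copy $f$ *isolated* if the marked vertices in its closed neighbourhood are exactly those of $f$.

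An isolated copy lies in $Y'$. Otherwise some fully marked edge meets $f$, and is then contained in $f$. This is impossible because $f$ is a copy of an $F$-free pattern.

For a fixed $E$, the selected copies are isolated independently, each with probability $\Omega(1)$. So, with probability at least $1-(nm+1)e^{-\Omega(R)}>0$, every $E$ has an isolated copy.

Let $Y$ be the projection of such a $Y'$ to $U$. If $Y$ contained a member of $F$, that member would lift to a fully marked edge inside $Y'$. Hence $Y$ is $F$-free. ∎

### 3.3 Separating the players by scale

**Lemma 7.** Let $b\ge2$ be an integer, and suppose that no action profile is winning for all players. Then there are a mixed profile $\sigma$, a number $\lambda\in\{1,b,\dots,b^{n-1}\}$, a set $W$ of players, and a family $F$ with the following properties.

**(a)** $F$ is $b\lambda$-sparse.

**(b)** For $i\in W$, no profile in $L_i$ is $F$-free.

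**(c)** The family $E_0$ of $F$-free full profiles has $\tau_\lambda(E_0)\ge\eta$.

**(d)** For $j\notin W$ and $a\in S_j$, the family
$$E_{j,a}=\{y\in S_{-j}: y\text{ is }F\text{-free and }(a,y)\in L_j\}$$
has $\tau_\lambda(E_{j,a})\ge\eta$.

*Proof.* For $0\le h\le n$, put $\lambda_h=b^h$ and $\delta_h=Q^{-h-1}$, so that $\eta=\delta_n$. When $w(\emptyset)=0$, write
$$[w]_h=\|w\|_{\lambda_h}/\lambda_h.$$
This quantity is nondecreasing in $h$. Let $\mathcal K_i$ be the nonempty polytope of $[0,1]$-valued covers of $L_i$ that vanish at $\emptyset$.

**The fixed point.** A *state* consists of a mixed profile $\sigma$ and covers $w_{i,h}\in\mathcal K_i$ for all $i$ and $h$. Given a state, define
$$\rho_{i,h}=[w_{i,h}]_h,\qquad v_h=\sum_i\frac{\delta_h}{\max(\delta_h,\rho_{i,h})}\,w_{i,h}.$$
Then $v_h$ depends continuously on the state, and
$$[v_h]_h\le n\delta_h.\tag{2}$$

For $0\le h<n$ and $a\in S_j$, let $\kappa_h(j,a)$ be the minimum of $\|g\|_{\lambda_h}$ over nonnegative $g$, supported on patterns disjoint from $S_j$, such that
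$$g+2^nv_{h+1}\quad\text{covers}\quad\{y\in S_{-j}:(a,y)\in L_j\}.$$
Values of $g$ can be truncated at 1, and any deficit can be repaired at equal cost by increasing $g(\emptyset)$. Hence
$$\kappa_h(j,a)=\min_{0\le g\le1}\Bigl(\|g\|_{\lambda_h}+\max_{y:(a,y)\in L_j}\bigl(1-\widehat g(y)-2^n\widehat v_{h+1}(y)\bigr)_+\Bigr),$$
where an empty maximum is 0. So $\kappa_h(j,a)$ is continuous in the state, and so is
$$c_j(a)=\min_{0\le h<n}\Bigl(\frac{\kappa_h(j,a)}{2\eta}-h\Bigr).$$

Send a state to the set of all states $(\sigma',w')$ in which each $\sigma'_j$ is supported on minimizers of $c_j$, and each $w'_{i,h}$ minimizes $[\cdot]_h$ over $\mathcal K_i$. Both objectives are computed at the given state. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, which we use from now on.

**The scale.** Put $W_h=\{i:\rho_{i,h}\le\delta_h\}$. At the fixed point, $\rho_{i,h}=\min_{w\in\mathcal K_i}[w]_h$, which is nondecreasing in $h$. Thus
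$$W_0\supseteq W_1\supseteq\dots\supseteq W_n.$$
If $W_0$ contained all players, (1) would give $\sum_i\Pr_\sigma(L_i)\le n\delta_0<1$, and some profile would be winning for everyone. So $|W_0|\le n-1$, and $W_h=W_{h+1}$ for some $h<n$. Fix this $h$ and set
$$W=W_h,\qquad\lambda=\lambda_h,\qquad F=\{I:v_{h+1}(I)\ge2^{-n}\}.$$

**Proof of (a).** Let $I\ne\emptyset$ and $\sigma(I)>0$. Changing $w_{i,h+1}$ to 1 at $I$ and to 0 at all proper supersets of $I$ gives another member of $\mathcal K_i$. By minimality,
$$\sum_{J\supsetneq I}w_{i,h+1}(J)(b\lambda)^{|J|}\sigma(J)\le(b\lambda)^{|I|}\sigma(I).$$
Divide by the right side, sum over $i$, and use $\mathbf 1_F\le2^n\sum_iw_{i,h+1}$.

**Proof of (b).** For $i\in W=W_{h+1}$ we have $v_{h+1}\ge w_{i,h+1}$, so $v_{h+1}$ covers $L_i$. Each profile in $L_i$ has $2^n$ subsets, and one of them must therefore belong to $F$.

**Proof of (c).** The function $2^nv_{h+1}$ covers all patterns that are not $F$-free. By (1) and (2),
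$$\Pr_\sigma(E_0)\ge1-2^nn\delta_{h+1}\ge\tfrac12.$$
By (1) again, every cover $w$ of $E_0$ has $\|w\|_\lambda\ge\|w\|_1\ge1/2\ge\eta$.

**Proof of (d).** Suppose $\tau_\lambda(E_{j,a})<\eta$. We show that $j\in W$.

Since $2^nv_{h+1}$ covers the patterns that are not $F$-free, we have $\kappa_h(j,a)<\eta$. Thus $c_j(a)<\frac12-h$. Every $x$ in the support of $\sigma_j$ minimizes $c_j$, so it has a level $h(x)<n$ with
$$0\le\frac{\kappa_{h(x)}(j,x)}{2\eta}<\frac12+h(x)-h.$$
Consequently $h(x)\ge h$ and $\kappa_{h(x)}(j,x)\le2n\eta$. Let $g_x$ attain $\kappa_{h(x)}(j,x)$. Then $\|g_x\|_{\lambda_h}\le2n\eta$.

Define $g$ as follows. For $x$ in the support of $\sigma_j$ and $I$ disjoint from $S_j$, put $g(I\cup\{x\})=g_x(I)$. For the other $x\in S_j$, put $g(\{x\})=1$. Let $g$ vanish elsewhere. Then
$$[g]_h=\sum_{x\in\operatorname{supp}\sigma_j}\sigma(x)\|g_x\|_{\lambda_h}\le2n\eta.$$
The function $w=g+2^n\sum_{h'>h}v_{h'}$ covers $L_j$ and vanishes at $\emptyset$. By (2),
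$$[w]_h\le2n\eta+2^nn\sum_{h'>h}\delta_{h'}\le(2n+2^{n+1}n)\delta_{h+1}\le\delta_h.$$
Truncating $w$ at 1 gives a member of $\mathcal K_j$. Hence $\rho_{j,h}\le\delta_h$, that is, $j\in W$. ∎

### 3.4 Conclusion

A profile that is winning for everyone is a stable box of width 1. If there is none, apply Lemma 7 with $b=\lceil(\log m)^{1+\varepsilon}\rceil$. Then apply Lemma 6 to $E_0$ and all the families $E_{j,a}$, and put $A_i=Y\cap S_i$.

Each $A_i$ is nonempty because $Y$ contains a member of $E_0$. The players in $W$ win on $A$ because $Y$ is $F$-free. Every other player $j$ is blocked because $Y$ contains a member of every $E_{j,a}$.

So $A$ is stable, and its width is at most $b\lambda\le b^n$. Since $\varepsilon$ was arbitrary, the upper bound follows. ∎

## 4. Lower bounds and the existence threshold

### 4.1 The lower bound in Theorem 1

Let $b$ be a large integer, $T=b^{n+1}$, and $r=\lceil16nb\ln T\rceil$. For $1\le j<n$, we choose a relation $H_j\subseteq[T]^2$ with two properties.

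- **(H1)** $H_j$ meets $X\times Y$ whenever $|X|,|Y|\ge b^{j-1}/n$.
- **(H2)** If $|Y|<b^j$, at most $T/2$ elements $x$ have more than $r$ neighbours in $Y$.

Take $H_1=[T]^2$. For $j\ge2$, include each pair independently with probability $p=4n\ln T/b^{j-1}$.

With $u=\lceil b^{j-1}/n\rceil$, property (H1) fails with probability at most $T^{2u}e^{-pu^2}\le T^{-2u}$. Since $pT\ge b^3$, Chernoff's inequality shows that, with probability tending to 1, every $y$ has at most $2pT$ neighbours. In that case at most $2pTb^j\le rT/2$ pairs end in $Y$, which gives (H2).

**The game.** Every player $i$ chooses a *label* $x_i\in[T]$. Each player $j<n$ also chooses a *target* $l>j$ and a *guess* $G_j\subseteq[T]$ of size at most $r$.

If $(x_j,x_l)\in H_j$, then $j$ and his target $l$ fight a duel. Player $l$ loses it if $x_l\in G_j$, and otherwise $j$ loses it. A player wins the game iff he loses no duel.

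Suppose that a stable box has width less than $b^{n-1}$. The guesses used in the box contain at most $nrb^{n-1}<T/2$ labels altogether. Call the other labels *fresh*. A player with a fresh label loses no duel as a target. In particular, player $n$ is not blocked.

Suppose that $j<l$ and that $l$ uses a set $Y$ of fewer than $b^j$ labels. By (H2), some fresh $x$ has at most $r$ neighbours in $Y$ under $H_j$. Player $j$ wins surely by choosing label $x$, targeting $l$, and guessing those neighbours. Thus, *if $j$ is blocked, every $l>j$ uses at least $b^j$ labels.*

Let $j$ be the largest blocked player, or 0 if there is none. Every $l>j$ wins on the box and uses at least $b^j$ labels. The width bound forces $j\le n-2$.

Player $j+1$ uses at least $b^j/n$ labels together with some common target $l$. By (H1) for $H_{j+1}$, these two players fight a duel at some profile in the box. One of them loses there, a contradiction.

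Each player has at most $nT(T+1)^r=2^{O(b\log^2b)}$ actions. Therefore
$$\omega_n(m)=\Omega\Bigl(\bigl(\log m/(\log\log m)^2\bigr)^{n-1}\Bigr).$$
This completes the proof of Theorem 1. ∎

### 4.2 A three-player obstruction

Let player 1 choose $r\in[M]$, and let players 2 and 3 choose subsets $G_2,G_3\subseteq[M]$. The winning conditions are
$$1:\ r\notin G_3,\qquad 2:\ r\in G_2\ne[M],\qquad 3:\ r\in G_3\subseteq G_2.\tag{3}$$

**Lemma 8.** Every stable box of this game has $A_1=[M]$.

*Proof.* Suppose $A_1\ne[M]$. The choice $G_2=A_1$ wins surely, so player 2 must win on the box. Hence every $G_2\in A_2$ is a proper subset of $[M]$ containing $A_1$.

Now $G_3=A_1$ wins surely, so player 3 also wins on the box. Thus $A_1\subseteq G_3\subseteq G_2$ for all $G_3\in A_3$ and $G_2\in A_2$.

Player 1 therefore loses everywhere on the box. But he is not blocked: for any fixed $G_2\in A_2$, an element outside $G_2$ wins surely. ∎

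Taking $M=3$ and $(k_1,k_2,k_3)=(1,2,2)$ gives a three-player Kw game without a pessimist equilibrium, because player 1 can use only two actions.

Here and below, we can increase the number of players by adding *dummies*. These have goal $\top$, and neither they nor their variables occur in other goals. In particular, this settles the cases of three to seven players left open in [1].

### 4.3 Proof of Theorem 2

**(a)** Each player has at most $2^{n|P|}$ actions. Put $k=\lfloor(n+\varepsilon)\log|P|\rfloor$. For large $|P|$, Theorem 1 gives a stable box of width at most $(n|P|)^{n+\varepsilon/2}\le2^k$. Let player $i$ map the valuations of $k$ of his variables onto $A_i$, and apply Lemma 4.

**(b)** Use (3) with $M=2^k+1$, $k_1=k$, and $k_2=k_3=2^{k-1}+1$. Give each dummy $k$ variables. All actions can be encoded, but $|A_1|\le2^k<M$, so Lemma 8 rules out an equilibrium. Every player has at least $k$ variables, and $|P|=2^k+2+(n-2)k\le2^{k+1}$ for large $k$.

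**(c)** Encode the game of Section 4.1 with $\lceil\log m\rceil$ variables per player, where $m$ is its largest number of actions. A strategy taking $t$ values depends on at least $\log t$ variables, so the claim follows from the width bound. ∎

## 5. The complexity of existence

All the existence problems lie in NEXP. Guess the strategies as tables, and check every type and deviation by enumerating valuations. Each goal can be evaluated in exponential time.

For hardness, dummies let us consider only the smallest number of players. We use the NEXP-complete dependency-quantifier formula game [10], also used in [1]: given a propositional formula $\varphi(x,a,y,b)$ on four disjoint blocks of variables, are there functions $f,g$ such that $\varphi(x,f(x),y,g(y))$ holds for all $x,y$?

Pad the arguments with ignored bits, and concatenate the two functions into one. This shows that the following problem is NEXP-complete.

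> **Table.** Given $\psi(x,a,y,b)$, with *questions* $x,y\in\{0,1\}^\ell$ and *answers* $a,b\in\{0,1\}^d$, where $d\ge1$ and $\ell\ge d+3$, is there a function $f$ such that $\psi(x,f(x),y,f(y))$ holds for all $x,y$?

A *cell* is a question–answer pair $(z,e)$. A *test* is a tuple $t=(x,a,y,b)$. The cell *clears* the test if
$$\psi(t)\ \vee\ (z=x\wedge e\ne a)\ \vee\ (z=y\wedge e\ne b).$$
A function is a solution iff every test is cleared by some cell in its graph.

All winning conditions below have propositional formulas of polynomial size.

### 5.1 Three pessimists with Kw goals

Start with (3) for $M=3$. Player 3 additionally chooses a cell. Player 2 additionally chooses a *challenge*, which is a question or a test. A cell $(z,e)$ *meets* the question $z$ and the tests that it clears.

Add to player 2's goal the requirement that player 3's cell does not meet his challenge. Take $k_1=1$, $k_3=\ell$, and $k_2$ large enough to encode player 2's actions. Player 3 needs $3+\ell+d\le2\ell$ action bits, which are available.

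Suppose $f$ is a solution. Let players 1 and 2 use one action each, with $G_2=\emptyset$. Let player 3 use $G_3=\emptyset$ together with each of the $2^\ell$ cells of $f$. Player 1 wins. Player 2 is blocked because every challenge is met. Player 3 is blocked because $G_2=\emptyset$.

Conversely, take an equilibrium box, so that $|A_1|\le2$ and $|A_3|\le2^\ell$. If some challenge were met by no cell in $A_3$, player 2 could win surely with that challenge and $G_2=A_1$. The proof of Lemma 8 would then give a contradiction.

So the cells in $A_3$ meet all $2^\ell$ questions, and hence form the graph of a function. They also clear every test, so this function is a solution. ∎

### 5.2 Three optimists with Kw goals

Give each player $2\ell$ variables, so that he can use at most $K=2^{2\ell}$ actions. Let $Z_0$ be the set of the $K$ pairs of questions, and let $Z_1$ be a disjoint copy of $\{0,1\}^{2\ell+1}$. Let $\pi$ be the cyclic lexicographic successor on each of these sets.

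An action is a pair $s_i=(z_i,a_i)$, consisting of an *index* in $Z_0\cup Z_1$ and an answer. It fits in $4\ell$ bits. Player 1 wins iff $s_1=s_2$. Player 2 wins iff $s_2=s_3$. Player 3 wins iff one of the following holds:

- **(A)** $z_3\in Z_1$, and either $z_1\in Z_0$ or $z_1=\pi(z_3)$.
- **(B)** $z_3=(x,y)\in Z_0$, $z_1=\pi(z_3)$, $z_2=(y,y)$, $\psi(x,a_3,y,a_2)$ holds, and $a_1=a_3$ unless $y=1^\ell$.

Every player has a winning reply to every opposing profile, with player 3 using (A). So the equilibrium condition says that every used action wins against some used opposing profile.

If $f$ is a solution, this condition holds when each player uses all the actions $((x,y),f(x))$.

Conversely, in an equilibrium we have $A_1\subseteq A_2\subseteq A_3$. If all indices in $A_1$ belonged to $Z_1$, condition (A) would make them closed under $\pi$. This would give $|A_1|\ge2K$, which is impossible.

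So $A_1$ contains an index in $Z_0$, and by (B) it contains all $K$ of them. The size bound now forces $A_1=A_2=A_3$ to be the graph of a function $h$ on $Z_0$. The last clause of (B) shows that $h(x,y)=f(x)$ for some $f$. The remaining clauses give $\psi(x,f(x),y,f(y))$ for all $x,y$. ∎

### 5.3 Two realists with Kw goals

We combine an imitation game [11] with an outside option in the style of [12]. The outside option can be used in equilibrium only with probabilities $1/3$, which Lemma 4 excludes.

Give each player $\ell+d+2$ variables. The actions are the cells $(x,a)$ and the *decoys* $\langle x,c\rangle$, where $x$ is a question and $c\in\mathbb Z_3$ is a *colour*. Player 2 wins iff the two actions are equal. Player 1's goal is given by the following table.

| Player 1 | Player 2 | Player 1 wins iff |
|---|---|---|
| $(x,a)$ | $(y,b)$ | $x\ne y\wedge\psi(x,a,y,b)\wedge\psi(x,a,x,a)$ |
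| $(x,a)$ | $\langle y,c'\rangle$ | never |
| $\langle x,c\rangle$ | $(y,b)$ | $x\ne y$ |
| $\langle x,c\rangle$ | $\langle y,c'\rangle$ | $c=c'+1$ |

If $f$ is a solution, let both players use the uniform distribution on its graph. Player 2 is best responding. Player 1 obtains $1-2^{-\ell}$, and no action obtains more. By Lemma 4, this gives a realist equilibrium.

Conversely, let $(\mu,\nu)$ be a mixed equilibrium with dyadic probabilities. Every action in the support of $\nu$ has maximal $\mu$-probability. It therefore lies in the support of $\mu$, and so is a best reply of player 1 to $\nu$.

Suppose $\nu$ gives positive mass to decoys of some colour $c$. Then $\langle x,c+1\rangle$ is strictly better for player 1 than any cell $(x,a)$. So $\nu$ uses only decoys. Moreover, whenever a colour has positive mass, the preceding colour has maximal mass. All three colours must then have mass $1/3$, which is not dyadic.

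Thus $\nu$ uses only cells. Let $\nu_x$ be the mass of question $x$. Comparing a used cell $(x,a)$ with the decoys gives
$$1-\nu_x\ \ge\ \text{player 1's payoff from }(x,a)\ \ge\ 1-\nu_y\qquad\text{for all }y.$$
Hence every question has positive mass. Taking $y=x$ shows that $(x,a)$ wins against every used cell with a different question. Choosing one used answer for each question therefore gives a solution. ∎

### 5.4 Two players with arbitrary goals

Realists are covered by Section 5.3. In the remaining reductions, goals also mention the type bits. We give the players enough variables to encode their types and actions. Each named type is encoded by exactly one valuation, and the remaining types are *idle*.

**Pessimist and maximal equilibria.** Player 1's type is a pair $(x,y)$ of questions. He chooses answers $a,b$ and a bit $c_1$. Player 2's type is a question or a pair of questions. He chooses an answer $e$ and a bit $c_2$.

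Both players win if either type is idle. Otherwise player 1 wins iff all of the following hold:

- if player 2's type is $x$, then $a=e$;
- if it is $y$, then $b=e$;
- if it is $(x,y)$, then $c_1=c_2$.

Player 2 loses iff his type is $(x,y)$, $c_1=c_2$, and $\psi(x,a,y,b)$ is false.

Against any opposing strategy, every type has a sure win: player 1 copies the relevant answers and bit, and player 2 chooses the opposite bit. In a pessimist equilibrium, both players therefore win at every valuation.

Let $f$ record player 2's answers at his question types. Type $(x,y)$ of player 1 must choose $a=f(x)$ and $b=f(y)$, and must match the bit. Player 2's goal then gives $\psi(x,f(x),y,f(y))$.

Conversely, answering according to a solution, with all bits 0, makes both players win everywhere. This is a maximal equilibrium, and hence a pessimist one. So both existence problems are NEXP-hard.

**Optimist equilibria.** Player 1's type is a test $t$, and he chooses a bit $c_1$. Player 2's type is a question or a test, and he chooses an answer $e$ and a bit $c_2$. Both lose if either type is idle. Otherwise:

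- player 1 wins iff player 2's type is a question $z$ and $(z,e)$ clears $t$, or player 2's type is $t$ and $c_1=c_2$;
- player 2 wins iff his type is $t$ and $c_1\ne c_2$.

Each test type of either player can secure a win at some valuation by choosing its bit suitably. In an equilibrium, player 2's type $t$ must therefore have $c_2\ne c_1$. Player 1's type $t$ must then obtain its win from a cell that clears $t$. So player 2's answers form a solution.

Conversely, answer according to a solution and take $c_1=0$, $c_2=1$. Every test type wins somewhere, and no other type can ever win. This is an optimist equilibrium. ∎

## 6. The complexity of verification

As in [1], a strategy is given by one propositional formula for each action bit. We take these formulas to be over the player's own variables.

### 6.1 Kw goals

The pessimist and optimist conditions of Lemma 4 are $\Pi_2^p$ statements. A realist profile is refuted by guessing a type and a deviation and comparing two $\#\mathrm P$ counts. This gives the upper bounds.

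For hardness, let $\varphi(x,y)$ be a propositional formula. Player 2 has goal $\top$ and reveals exactly his true variables, so he uses every action $y$ once. Player 1 has actions $(x,c)$, where $c$ is a bit.

- **Pessimist.** Player 1 has goal $c\wedge\neg\varphi(x,y)$ and always plays $c=0$. This is an equilibrium iff $\forall x\exists y\,\varphi$.
- **Optimist.** Player 1 has goal $c\vee\varphi(x,y)$ and uses exactly the actions $(x,0)$. This is an equilibrium iff $\forall x\exists y\,\varphi$.
- **Realist.** Player 1 has goal $(c\wedge\varphi(x,y))\vee(\neg c\wedge y_1)$ and always plays $c=0$. He can improve iff some $x$ satisfies $\varphi(x,y)$ for more than half of all $y$. This is the $\mathrm{NP}^{\mathrm{PP}}$-complete problem E-Majsat [13].

### 6.2 Arbitrary goals

Goals can be evaluated recursively in polynomial space. Enumerating types, deviations and valuations gives the PSPACE upper bounds.

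For hardness, take a quantified Boolean formula $\Phi=Q_1x_1\cdots Q_rx_r\,\varphi$. Give player $i\in\{1,2\}$ a block $X^i$ of $r$ variables, and give player 1 one more variable $q$. Let $\mathrm{eq}_j$ say that the blocks agree on their first $j$ coordinates. Let $i(1),i(2),\dots$ alternate between 1 and 2. Define $\alpha_{r+1}=\varphi(X^{i(r+1)})$ and
$$\alpha_j=\begin{cases}K_{i(j)}(\mathrm{eq}_{j-1}\to\alpha_{j+1})&\text{if }Q_j=\forall,\\ \neg K_{i(j)}\neg(\mathrm{eq}_{j-1}\wedge\alpha_{j+1})&\text{if }Q_j=\exists.\end{cases}$$

Suppose no variable in either block is revealed. Then $K_i$ fixes $X^i$ and ranges over all values of the other block. By downward induction, $\alpha_j$ expresses $Q_jx_j\cdots Q_rx_r\,\varphi$, with $x_1,\dots,x_{j-1}$ read from $X^{i(j)}$. Thus $\alpha_1$ has the truth value of $\Phi$ at every valuation.

Give player 2 the goal $\top$, and give player 1 the goal
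$$\alpha_1\wedge Kw_2q\wedge\bigwedge_{p\in X^1}\neg Kw_2p.$$
When nobody reveals anything, player 1 loses everywhere. His only potentially useful deviation is to reveal exactly $q$. It wins everywhere if $\Phi$ is true, and nowhere otherwise. So, for each outcome relation, the silent profile is an equilibrium iff $\Phi$ is false.

This completes the proof of Theorem 3. ∎

## 7. What remains open

Two quantitative gaps remain. The exponent in Theorem 1 lies between $n-1$ and $n$. For fixed $n\ge3$, the number of variables per player that guarantees a pessimist equilibrium in Kw games is $\Theta(\log|P|)$, but Theorem 2 only places the leading constant between $1$ and $n$.

## References

References other than [1] are cited from memory.

1. H. van Ditmarsch and S. Simon. Boolean observation games. arXiv, 2022; *JAIR*, 2024.
2. E. Ianovski and L. Ong. The complexity of decision problems about equilibria in two-player Boolean games. *Artificial Intelligence*, 2018.
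3. G. Gottlob, G. Greco and T. Mancini. Complexity of pure equilibria in Bayesian games. *IJCAI*, 2007.
4. L. Brice, T. Henzinger and K. S. Thejaswini. Finding equilibria: simpler for pessimists, simplest for optimists. *MFCS*, 2025.
5. I. Althöfer. On sparse approximations to randomized strategies and convex combinations. *Linear Algebra and its Applications*, 1994.
6. R. Lipton, E. Markakis and A. Mehta. Playing large games using simple strategies. *EC*, 2003.
7. Y. Anbalagan, S. Norin, R. Savani and A. Vetta. Polylogarithmic supports are required for approximate well-supported Nash equilibria below 2/3. *WINE*, 2013.
8. M. Talagrand. Are many small sets explicitly small? *STOC*, 2010.
9. P. Erdős and R. Rado. Intersection theorems for systems of sets. *Journal of the London Mathematical Society*, 1960.
10. R. Hearn and E. Demaine. *Games, Puzzles, and Computation*. A K Peters, 2009. The problem used here goes back to Peterson and Reif.
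11. A. McLennan and R. Tourky. Simple complexity from imitation games. *Games and Economic Behavior*, 2010.
12. V. Conitzer and T. Sandholm. New complexity results about Nash equilibria. *Games and Economic Behavior*, 2008.
13. M. Littman, J. Goldsmith and M. Mundhenk. The computational complexity of probabilistic planning. *JAIR*, 1998.
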